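\documentclass[sts]{imsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{cite}
\usepackage{enumerate,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Ent}{\mathcal E}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newenvironment{myproof}[1]{\paragraph{\textsc{Proof of {#1}}.}}{\hfill$\square$\newline}

\begin{document}

\begin{frontmatter}

\title{The risk of geodesically convex $M$-estimation in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{The risk of convex $M$-estimation}

\begin{abstract}
We determine, up to a polylogarithmic factor, the worst-case excess risk of $M$-estimators with geodesically convex Lipschitz losses, in every bounded geodesic space and for every sample size $n$. It is the sum of the minimax risk and of an explicit geometric term, which is linear in the ratio of a scale-sensitive dimension to $n$. Under an upper curvature bound, the minimax risk is of order $n^{-1/2}$, whatever the dimension. For Euclidean and hyperbolic balls we find the order exactly, which improves on the known bound even in the Euclidean case. We also prove strong consistency for all lower semicontinuous convex losses, with no Lipschitz or domination assumption, in finite dimensional proper spaces with locally unique geodesics. This fails in infinite dimension.
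\end{abstract}

\end{frontmatter}

\section{Preliminaries}

\subsection{Introduction}

An $M$-estimator, or empirical risk minimizer, replaces an unknown risk $\Phi(x)=\E[\phi(Z,x)]$ by its sample version $\hat\Phi_n(x)=n^{-1}\sum_{i=1}^n\phi(Z_i,x)$ and minimizes the latter. When $x$ ranges over a Euclidean space and the loss $\phi$ is convex in $x$, little else is needed for consistency and asymptotic normality \cite{haberman,niemiro}.

Many parameters, such as covariance matrices, shapes or phylogenetic trees, belong to metric spaces without a linear structure, where convexity still makes sense along geodesics. Brunel \cite{brunel} carried the Euclidean theory over to this setting. That work proves consistency in proper geodesic spaces for losses that share a Lipschitz constant. On Riemannian manifolds, it proves consistency without that assumption, as well as asymptotic normality. It also points out two gaps. The first is the lack of finite sample guarantees. The second is that, outside manifolds, it was unclear whether convexity can replace the Lipschitz assumption.

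Progress on the first gap has mostly concerned particular losses. Dimension-free bounds are known for barycenters \cite{lprs,bs,bbs} and for power Fr\'echet means \cite{schotz26}. The stability method of \cite{escande} applies more widely, but it requires growth of the empirical risk around its minimizer. Empirical process methods \cite{schotz19,acl} do not, but they put the metric entropy of the space in the leading term. In dimension $p$, this typically gives a rate $\sqrt{p/n}$.

For general convex losses, the question is delicate even on the Euclidean unit ball. Empirical risk minimization can fail in infinite dimension, although a regularized version converges at the rate $n^{-1/2}$ \cite{ssss09}. Feldman \cite{feldman} showed that order $p/\varepsilon+1/\varepsilon^2$ observations are necessary for all empirical minimizers to have excess risk $\varepsilon$; see also \cite{bl}. Carmon, Livni and Yehudayoff \cite{cly} proved that order $p\log(1/\varepsilon)/\varepsilon+1/\varepsilon^2$ observations suffice. Their proof subtracts a supporting linear functional from each loss and uses the sign of the remainder. On a manifold, this can be imitated with the logarithmic map. We know of no counterpart at a branching point of a tree space, let alone in a general geodesic space.

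\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, holds in every bounded geodesic space, with no assumption on curvature, smoothness or compactness. Let $W_n$ be the worst-case excess risk of $M$-estimation with convex $1$-Lipschitz losses, and let $R_n$ be the minimax risk over all estimators. Then, up to a factor $\log^4 n$,
$$W_n\ \approx\ R_n+\sup_{s>0}\ s\min\Big\{1,\frac{\ind(s)}{n}\Big\}.$$
Here, $\ind(s)$ is the largest number of convex $1$-Lipschitz functions that realize all sign patterns with margin $s$. Uniform deviation bounds involve the square root of $\ind(s)/n$ instead.

Under an upper curvature bound, $R_n$ is of order $n^{-1/2}$, and we also give a bound free of logarithmic factors. For a ball of radius $r$ in dimension $p$ and constant curvature $-k^2\leq 0$, it yields
$$W_n\ \asymp\ r\min\Big\{1,\frac1{\sqrt n}+\frac{p(1+kr)}{n}\Big\},$$
with universal constants. For $k=0$, this removes the logarithm in \cite{cly} and matches the lower bound of \cite{feldman}. A local version (Theorem~\ref{thm:local}) gives high probability bounds on the distance to the true minimizer, with a dimension-free leading term, when only the population risk has quadratic growth.

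For the second gap, we prove that lower semicontinuous convex losses always give strongly consistent estimators in finite dimensional proper spaces with locally unique geodesics (Theorem~\ref{thm:consistency}). Neither properness nor finite dimension can be dropped.

The main new tool is a comparison inequality for empirical processes (Lemma~\ref{lem:comparison}), which takes the place of linearization. Its proof combines known ideas: Lindeberg's replacement method with a soft maximum \cite{chatterjee,cck}, self-concordance \cite{bach}, and entropic smoothing at several scales \cite{asadi}. It is related in spirit to Talagrand's comparisons of Gaussian and Bernoulli averages \cite{talagrand}. Our lower bounds adapt the constructions of \cite{ssss09,feldman}. Hyperbolic volume growth is used in a similar way for oracle lower bounds in \cite{cb}.

\section{Background and notation}

\subsection{Geodesic spaces}

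Throughout, $(M,d)$ is a complete, separable metric space with at least two points. We assume that any two points $x,y$ are joined by a geodesic, that is, a map $\gamma:[0,1]\to M$ with $\gamma(0)=x$, $\gamma(1)=y$ and $d(\gamma(s),\gamma(t))=|s-t|d(x,y)$. Closed balls are denoted by $B(x,r)$. The letters $c,C$ stand for positive universal constants, whose values may change.

\begin{definition}
A function $f:M\to\R$ is convex if $f\circ\gamma$ is convex for every geodesic $\gamma$. It is coercive if its sublevel sets are bounded.
\end{definition}

The space is proper if its closed balls are compact. A coercive, lower semicontinuous (lsc) function then attains its minimum on every non-empty closed set. We say that geodesics are locally unique if each point has a neighborhood in which any two points are joined by exactly one geodesic of $M$. This holds in Riemannian manifolds and in all spaces with local upper curvature bounds.

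\subsection{Curvature bounds}

We refer to \cite{bh} for $\CAT(\kappa)$ spaces. Some of our results use the following condition:
\begin{equation}\label{eq:C}
M \mbox{ is } \CAT(\kappa), \mbox{ and either } \kappa\leq 0 \mbox{ or } \sqrt\kappa\,\diam(M)<\pi/2. \tag{C}
\end{equation}
We then set $\alpha=1$ if $\kappa\leq0$, and $\alpha=\sqrt\kappa\,\diam(M)/\tan(\sqrt\kappa\,\diam(M))$ otherwise. Under \eqref{eq:C}, every function $d(\cdot,x_0)$ is convex. Moreover, by \cite[Proposition 3.1]{ohta} when $\kappa>0$, the function $\psi=\frac12d(\cdot,x_0)^2$ is $\alpha$-strongly convex: along any geodesic from $x$ to $y$,
$$\psi(\gamma(t))\leq(1-t)\psi(x)+t\psi(y)-\frac\alpha2t(1-t)d(x,y)^2.$$

\subsection{Covering numbers}

Let $(T,\rho)$ be a bounded pseudometric space. Let $N(T,s)$ be the least number of closed balls of radius $s$, centered in $T$, that cover $T$, and let $H(s)=\log(2N(T,s))$. We set
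$$\Ent_n(T,\rho)=\inf_{0<\varepsilon\leq\diam(T)}\Bigg\{\varepsilon+\frac1n\bigg(\int_\varepsilon^{\diam(T)}\sqrt{\frac{H(s)}{s}}\diff s\bigg)^2\Bigg\},$$
and $\Ent_n=0$ if $\diam(T)=0$. We omit $\rho$ when it is $d$. Note that $\Ent_n(T,L\rho)=L\Ent_n(T,\rho)$. If $\diam(T)\leq 2r$ and $\beta\geq1$, a change of variables shows that
\begin{equation}\label{eq:poly}
N(T,s)\leq(6r/s)^\beta \mbox{ for all } s\in(0,2r] \quad\Longrightarrow\quad \Ent_n(T,\rho)\leq C\beta r/n.
\end{equation}

\subsection{$M$-estimation}

Let $Z,Z_1,Z_2,\ldots$ be i.i.d. with distribution $P$ on a measurable space $\mathcal Z$, whose $\sigma$-algebra we take to be $P$-complete. Let $\phi:\mathcal Z\times M\to\R$ be jointly measurable and assume that:
\begin{enumerate}[(i)]
\item $\phi(\cdot,x)$ is integrable, for each $x\in M$;
\item $\phi(z,\cdot)$ is convex and lsc, for each $z\in\mathcal Z$.
\end{enumerate}
By the measurable projection theorem, the infimum of $\phi(z,\cdot)$ over a ball is measurable in $z$. The functions $\Phi$ and $\hat\Phi_n$ are as in the introduction, $\Phi^*=\inf_M\Phi$, and $M^*$ is the set of minimizers of $\Phi$.

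\section{Consistency}

The proof of consistency on manifolds in \cite{brunel} uses the fact that convex functions are locally Lipschitz there, and that paper asks whether this extends to proper geodesic spaces. It does not, as $x\mapsto-\sqrt x$ on $[0,1]$ shows. The statistical conclusion, however, does extend in finite dimension.

\begin{theorem}\label{thm:consistency}
Let $M$ be proper, with finite covering dimension and locally unique geodesics. Assume that $M^*$ is non-empty and bounded. Then, with probability one, $\hat\Phi_n$ has a minimizer for all large $n$, and $d(\hat x_n,M^*)\to0$ for every sequence $(\hat x_n)$ such that $\hat\Phi_n(\hat x_n)-\inf_M\hat\Phi_n\to0$.
\end{theorem}

\begin{remark}
Finite dimension cannot be dropped, even for linear losses on a compact convex subset of a Hilbert space. Let
$$M=\Big\{x=(x_j)_{j\geq0}\in\ell^2:\ x_j\geq0 \mbox{ for all } j,\ \sum_{j\geq1}jx_j\leq x_0\leq1\Big\}.$$
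Let $Z=j$ with probability $p_j=1/(j(j+1))$ for $j\geq1$, and let $\phi(j,x)=x_0-jx_j/(2p_j)$. Then $\E|\phi(Z,x)|\leq3/2$ and $\Phi(x)\geq x_0/2$, so $M^*=\{0\}$. By the Borel--Cantelli lemma, almost surely, for all large $n$, the sample contains some $j>2\sqrt n$. With $(e_j)$ the canonical basis, $\hat\Phi_n(e_0+e_j/j)\leq1-1/(2np_j)<0$. By homogeneity, every minimizer of $\hat\Phi_n$ then has $x_0=1$.

Properness cannot be dropped either. Glue countably many unit segments at one endpoint. Let $Z$ be the subtree obtained by keeping each segment independently with probability $1/2$, and let $\phi(Z,x)=d(x,Z)$. The center is the only minimizer of $\Phi$, but some whole segment almost surely minimizes $\hat\Phi_n$.
\end{remark}

General consistency theorems assume that the loss has a local integrable minorant \cite{wald,rw}. The next lemma shows that convexity provides one.

\begin{lemma}\label{lem:minorant}
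Let $M$ be as in Theorem~\ref{thm:consistency}, and assume that it carries a coercive lsc convex function. There are a finite set $A\subseteq M$, a point $a_0\in A$ and $K>0$ such that every lsc convex $f:M\to\R$ satisfies
$$f(y)\geq-K(1+d(y,a_0))\max_{a\in A}|f(a)|,\qquad\forall y\in M.$$
\end{lemma}

\begin{myproof}{Theorem~\ref{thm:consistency}}
Fix $x^*\in M^*$ and $r>\diam(M^*)$, and let $S$ be the sphere with center $x^*$ and radius $r$. If $S$ is empty, $M$ is bounded and constants are coercive. Otherwise, each $x\in S$ has $\Phi(x)>\Phi(x^*)$, so $\phi(z,x)>\phi(z,x^*)$ for some $z$. By lower semicontinuity and compactness, there are $z_1,\ldots,z_l$ such that $g=\max_i(\phi(z_i,\cdot)-\phi(z_i,x^*))$ has a positive minimum on $S$. Since $g$ is convex and $g(x^*)=0$, it is coercive. In both cases, Lemma~\ref{lem:minorant} applies.

Fix $\varepsilon>0$ and consider the compact set $S_\varepsilon=\{x:d(x,M^*)=\varepsilon\}$. For $x\in S_\varepsilon$, the function $z\mapsto\inf_{B(x,\delta)}\phi(z,\cdot)$ is integrable by Lemma~\ref{lem:minorant}, and it increases to $\phi(z,x)$ as $\delta\downarrow0$. Hence, its expectation exceeds $\Phi^*$ for some $\delta>0$. Cover $S_\varepsilon$ by finitely many such balls. The law of large numbers gives $\eta>0$ such that, almost surely, for all large $n$, we have $\hat\Phi_n\geq\hat\Phi_n(x^*)+\eta$ on $S_\varepsilon$.

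If $d(y,M^*)>\varepsilon$, a geodesic from $x^*$ to $y$ meets $S_\varepsilon$, so convexity gives $\hat\Phi_n(y)\geq\hat\Phi_n(x^*)+\eta$ as well. Thus, $\hat\Phi_n$ attains its infimum on the compact set $\{x:d(x,M^*)\leq\varepsilon\}$, and this set contains $\hat x_n$ for large $n$. We conclude by letting $\varepsilon\to0$ along a sequence.
\end{myproof}

\begin{myproof}{Lemma~\ref{lem:minorant}}
Call a family $g_1,\ldots,g_h$ of lsc convex functions \emph{critical} if $\max_ig_i$ is coercive and the sets $\{g_i\leq0\}$ have no common point, while any $h-1$ of them have one. A positive coercive lsc convex function is a critical family of size one.

Given a critical family, let $b=\min_M\max_ig_i>0$, $G_i=g_i-b$, $G=\max_iG_i$ and $I=\{G\leq0\}$. Then $G\geq0$, the set $I$ is compact and non-empty, and there are points $x_1,\ldots,x_h$ with $G_i(x_j)\leq-b$ for all $i\neq j$.

\paragraph{Step 1: Critical families have size at most $\dim M+1$.}
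We use the following fact \cite[Lemma 2.1]{ivanov}. If a continuous map sends a simplex of dimension $q+1$ into a metric space of covering dimension at most $q$, then the images of its facets have a common point.

Fix $x\in I$. Choose $y_j=\gamma_j(t)$, where $\gamma_j$ is a geodesic from $x$ to $x_j$ and $t>0$ is small. Then $G_i(y_j)<0$ for $i\neq j$. Define a map $\zeta$ on the simplex with vertices $e_1,\ldots,e_h$ by induction. Set $\zeta(e_1)=y_1$. For $\lambda$ in the face spanned by $e_1,\ldots,e_{l-1}$, let $u\mapsto\zeta((1-u)\lambda+ue_l)$ be the geodesic from $\zeta(\lambda)$ to $y_l$.

All points so obtained lie within $2^h\max_jd(x,y_j)$ of $x$. For small $t$, these geodesics are therefore unique. By the Arzel\`a--Ascoli theorem, they depend continuously on their endpoints, so $\zeta$ is continuous. By convexity, $\zeta$ maps the facet opposite to $e_j$ into $\{G_j<0\}$. These $h$ sets have no common point, since $G\geq0$. Hence, $h\leq\dim M+1$.

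From now on, we fix a critical family of maximal size $h$.

\paragraph{Step 2: Some $x_0\in I$ minimizes every lsc convex function on $I$.}
Suppose that two lsc convex functions $u,w$ on $M$ have no common minimizer on $I$. Normalize them so that $\min_Iu=\min_Iw=0$. Then $\max(u,w)\geq2\delta$ on $I$, for some $\delta>0$. Replace $u$ by $\max(u,0)-\delta$, and likewise for $w$. Now $u,w\geq-\delta$ on $M$, each of them is negative somewhere on $I$, and the open set $U=\{\max(u,w)>0\}$ contains $I$. Outside $U$, we have $G\geq\eta$ for some $\eta>0$. We claim that, for small $\varepsilon>0$, the family
$$G_1,\ \ldots,\ G_{h-1},\ G_h+\varepsilon u,\ G_h+\varepsilon w$$
is critical, which contradicts the maximality of $h$.

Its maximum is coercive. For $j<h$, all members except $G_j$ are non-positive at $x_j$. If one of the last two members is omitted, the others are non-positive at a point of $I$. Suppose now that all members are non-positive at some $x$. If $x\notin U$, then $\eta\leq G_h(x)\leq\varepsilon\delta$, which fails for small $\varepsilon$. If $x\in U$, then $G_h(x)<0$, and moving slightly from $x$ towards $x_h$ makes all the $G_i$ negative, which is impossible. This proves the claim.

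Thus, any two lsc convex functions $u,w$ have a common minimizer on $I$, and their common minimizers are the minimizers of $u+w$. By induction, every finite family has a common minimizer on $I$. By compactness, so does the family of all lsc convex functions.

\paragraph{Step 3: Conclusion.}
By Baire's theorem, $G\leq b'$ on some ball $B(a_0,r)$, where $b',r>0$. Let $t=b/(b+b')$ and $A=\{a_0,x_0,x_1,\ldots,x_h\}$. Let $f$ be lsc and convex, and write $\|f\|=\max_A|f|$.

For $y\in B(a_0,r)$, let $x_j'$ be the point at time $t$ on a geodesic from $x_j$ to $y$. For $i\neq j$, we have $G_i(x_j')\leq-(1-t)b+tb'=0$. Put $\ell=\max_jf(x_j')$. Any $h$ of the $h+1$ functions $G_1,\ldots,G_h,f-\ell$ are simultaneously non-positive somewhere. By maximality of $h$, so are all of them. Therefore,
$$f(x_0)=\min_If\leq\ell\leq(1-t)\|f\|+tf(y),$$
and $f\geq-2\|f\|/t$ on $B(a_0,r)$. If $d(y,a_0)>r$, convexity along a geodesic from $a_0$ to $y$ then gives $f(y)\geq-(1+2/t)\|f\|\,d(y,a_0)/r$.
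\end{myproof}

\section{Finite sample guarantees}

\subsection{Worst-case risk}\label{sec:worst}

In this section, $M$ is bounded. Fix $o\in M$ and let $\mathcal F$ be the set of convex $1$-Lipschitz functions that vanish at $o$, with the $\sigma$-algebra generated by the evaluation maps. We take $\mathcal Z=\mathcal F$ and $\phi(f,x)=f(x)$. Every problem with convex $L$-Lipschitz losses has this form, after dividing the losses by $L$ and subtracting their values at $o$. Let
$$D=\sup\{f(x)-f(y):f\in\mathcal F,\ x,y\in M\}.$$
Then $D\leq\diam(M)$, with equality under \eqref{eq:C}. We assume that $D>0$, since otherwise all losses are constant.

An estimator is a Markov kernel from $\mathcal F^n$ to $M$. It is an $M$-estimator if its output satisfies $\hat\Phi_n(\hat x_n)\leq\inf_M\hat\Phi_n+D/n$. The tolerance only serves to guarantee existence: one can take the first suitable point of a dense sequence. We compare
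$$R_n=\inf_{\text{estimators}}\ \sup_P\ \E[\Phi(\tilde x_n)-\Phi^*]\qquad\mbox{and}\qquad W_n=\sup_{M\text{-estimators}}\ \sup_P\ \E[\Phi(\hat x_n)-\Phi^*].$$

\begin{definition}
Convex $1$-Lipschitz functions $f_1,\ldots,f_w$ are $s$-independent if, for each $S\subseteq\{1,\ldots,w\}$, there is $x_S\in M$ with $f_i(x_S)\leq0$ for $i\in S$ and $f_i(x_S)\geq s$ for $i\notin S$. Let $\ind(s)\in\{0,1,\ldots,\infty\}$ be the supremum of the sizes of such families, and let
$$\Gamma_n=\sup_{s>0}\ s\min\Big\{1,\frac{\ind(s)}n\Big\}.$$
\end{definition}

This is a scale-sensitive dimension in the sense of \cite{abch}. In a $\CAT(0)$ space, one can restrict to distance functions to closed convex sets. Since $\ind(s)\geq1$ for $s<D$ and $\ind(s)=0$ for $s>D$, we have $D/n\leq\Gamma_n\leq D$.

\begin{theorem}\label{thm:main}
Let $M$ be any bounded geodesic space and let $n\geq2$. Then
\begin{equation}\label{eq:main}
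c\,(R_n+\Gamma_n)\ \leq\ W_n\ \leq\ C\,(R_n\log n+\Gamma_n\log^4n).
\end{equation}
If $M$ satisfies \eqref{eq:C}, then $cD/\sqrt n\leq R_n\leq2D/\sqrt{\alpha n}$ and
\begin{equation}\label{eq:maincat}
W_n\ \leq\ C\Big(\frac D{\sqrt{\alpha n}}+\min\big\{\Gamma_n\log^4n,\ \Ent_n(M)\big\}\Big).
\end{equation}
\end{theorem}

The term $\Gamma_n$ is already incurred by an exact empirical minimizer in a noiseless problem, where all losses share a minimizer. Up to logarithms, the theorem says that it is the only price of using an $M$-estimator instead of the best estimator. We do not know the optimal logarithmic factors in \eqref{eq:main}. In Euclidean and hyperbolic balls, there are none.

\begin{corollary}\label{cor:model}
Let $M$ be a ball of radius $r$ in a complete, simply connected Riemannian manifold of dimension $p\geq2$, with sectional curvatures in $[-k^2,0]$, where $k\geq0$. For $n\geq2$,
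$$W_n\leq Cr\min\Big\{1,\frac1{\sqrt n}+\frac{p(1+kr)}n\Big\}.$$
If the curvature is constant, equal to $-k^2$, the reverse inequality holds with $c$ in place of $C$.
\end{corollary}

In constant curvature, the sample size needed for $W_n\leq\varepsilon r$, with $\varepsilon$ below a universal constant, is thus of order exactly $1/\varepsilon^2+p(1+kr)/\varepsilon$. The corollary is proved in Appendix~\ref{sec:AppModel}.

The idea of the proof of Theorem~\ref{thm:main} is to avoid uniform deviations altogether. We bound the excess risk by the optimism of the empirical minimum on a smaller sample,
$$U_m=\sup_P\Big(\Phi^*-\E\inf_M\hat\Phi_m\Big).$$
The next lemma makes this possible. It does not involve convexity.

\begin{lemma}\label{lem:comparison}
Let $(T,\rho)$ be a bounded separable pseudometric space. Let $h:\mathcal Z\times T\to\R$ be bounded, measurable in its first argument and $1$-Lipschitz in its second. Write $\bar h=\E[h(Z,\cdot)]$ and $h_l=l^{-1}\sum_{i=1}^lh(Z_i,\cdot)$. For $n\geq16$ and $m=\lfloor n/16\rfloor$,
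$$\E\sup_T\Big(\frac12\bar h-h_n\Big)\ \leq\ \frac12\,\E\sup_T(-h_m)+C\,\Ent_n(T,\rho).$$
\end{lemma}

The optimism is controlled by two lemmas, proved in Appendix~\ref{sec:AppOptimism}. The first one sharpens a subsampling argument of \cite{ssss10}. The second one is the stability argument of \cite{be,ssss09}, which was used in metric spaces in \cite{escande}.

\begin{lemma}\label{lem:minimax}
For $n\geq2$ and $1\leq m\leq n$, we have $mU_m\leq D+8\lceil\log_2n\rceil\,nR_n$.
\end{lemma}

\begin{lemma}\label{lem:stability}
Assume \eqref{eq:C} and let $B=B(x_0,r)$. Suppose that $\phi(z,\cdot)$ is $L(z)$-Lipschitz on $B$, with $\E[L(Z)^2]\leq\sigma^2$ and $\sigma>0$. There is an estimator $\tilde x_m\in B$, which depends on $P$ only through $\sigma$, such that
$$\E[\Phi(\tilde x_m)]\leq\E\inf_B\hat\Phi_m+\frac{2\sigma r}{\sqrt{\alpha m}}.$$
\end{lemma}

\begin{myproof}{Theorem~\ref{thm:main}}

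\paragraph{Step 1: Lower bounds.}
Clearly, $W_n\geq R_n$. Let $s<D$ or, more generally, let $s$ be such that $w=\min(\ind(s),n)\geq1$. Take $s$-independent functions $f_1,\ldots,f_w$. Up to additive constants, let the loss be $\max(f_i,0)$ with probability $1/(2n)$ for each $i$, and $0$ with the remaining probability. Then $\Phi^*=0$. If $S$ is the set of observed indices, $x_S$ minimizes $\hat\Phi_n$, and $\Phi(x_S)\geq s(w-|S|)/(2n)$. Each index is missed with probability $(1-1/(2n))^n\geq1/2$. Hence, $W_n\geq sw/(4n)$, and so $W_n\geq\Gamma_n/4$.

Under \eqref{eq:C}, choose $a,b$ with $d(a,b)\geq D/2$ and let $\delta=1/(4\sqrt n)$. Let $P_\pm$ give masses $(1\pm\delta)/2$ and $(1\mp\delta)/2$ to the losses $d(\cdot,a)$ and $d(\cdot,b)$. At any point $x$, the two excess risks add up to at least
$$d(x,a)+d(x,b)-(1-\delta)d(a,b)\geq\delta D/2.$$
The Kullback--Leibler divergence between $P_+$ and $P_-$ is at most $3\delta^2$. By Pinsker's inequality, their $n$-fold products are within $1/2$ in total variation. Therefore, $R_n\geq\delta D/8$.

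\paragraph{Step 2: A ghost sample.}
The upper bounds on $W_n$ are trivial for $n<16$, since $W_n\leq D$. Let $n\geq16$, $m=\lfloor n/16\rfloor\geq n/32$ and $N=n^3$. Fix $P$ and set $\Omega=\E\sup_M(\Phi/2-\hat\Phi_n)+\Phi^*/2$. An $M$-estimator satisfies $\E[\hat\Phi_n(\hat x_n)]\leq\Phi^*+D/n$, hence
\begin{equation}\label{eq:excess}
\E[\Phi(\hat x_n)-\Phi^*]\leq2\Omega+2D/n.
\end{equation}

Draw $f_1,\ldots,f_N$ from $P$. Independently, draw i.i.d. uniform indices $I_1,\ldots,I_n$ in $\{1,\ldots,N\}$. Let
$$V=\sup_M\Big(\frac12\hat\Phi_N-\frac1n\sum_{l=1}^nf_{I_l}\Big).$$
We have $|V|\leq3D/2$, and the indices are distinct with probability at least $1-1/(2n)$. Given that they are, $V$ is distributed as $\sup_M(\hat\Phi_N/2-\hat\Phi_n)$. Moreover, $\E[\hat\Phi_N\mid f_1,\ldots,f_n]$ is uniformly within $2Dn/N$ of $\Phi$. By Jensen's inequality, we get
$$\E\sup_M(\Phi/2-\hat\Phi_n)\leq\E[V]+2D/n.$$

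Now condition on $f_1,\ldots,f_N$. Apply Lemma~\ref{lem:comparison} to their empirical distribution, with the pseudometric $\rho(x,y)=\max_{i\leq N}|f_i(x)-f_i(y)|$. By the definition of $U_m$,
$$\E[V\mid f_1,\ldots,f_N]\leq-\frac12\inf_M\hat\Phi_N+\frac12U_m+C\,\Ent_n(M,\rho).$$
Since $\hat\Phi_N$ is the average of the empirical risks of all subsamples of size $m$, we have $\E\inf_M\hat\Phi_N\geq\E\inf_M\hat\Phi_m\geq\Phi^*-U_m$. Thus, if $\bar\Ent$ is a deterministic upper bound on $\Ent_n(M,\rho)$,
\begin{equation}\label{eq:omega}
\Omega\leq U_m+C\bar\Ent+2D/n.
\end{equation}

\paragraph{Step 3: One can take $\bar\Ent=C\Gamma_n\log^4n$.}
We use the following bound \cite{abch}, \cite[Theorem 12.8]{ab}. There is a universal $c_0\in(0,1]$ such that, for every $F\subseteq[-D,D]^N$ with the supremum distance and every $s\in(0,D]$,
$$\log N(F,s)\leq C(1+w)\log^2(2ND/s).$$
Here, $w$ is the largest size of a set $J$ of coordinates for which there are levels $(r_i)_{i\in J}$ with this property: for each $S\subseteq J$, some $y\in F$ has $y_i\leq r_i$ for $i\in S$ and $y_i\geq r_i+c_0s$ for $i\in J\setminus S$.

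For $F=\{(f_i(x))_{i\leq N}:x\in M\}$, the functions $f_i-r_i$, $i\in J$, are $c_0s$-independent. So $w\leq\ind(c_0s)$. Let $\varepsilon=2\Gamma_n/c_0\geq D/n$. If the $\rho$-diameter of $M$ is at most $\varepsilon$, then $\Ent_n(M,\rho)\leq\varepsilon$. Otherwise, let $s\in[\varepsilon,D]$. As $c_0s>\Gamma_n$, the definition of $\Gamma_n$ forces $\ind(c_0s)\leq n\Gamma_n/(c_0s)$. Also, $1\leq n\Gamma_n/s$. Hence, $H(s)\leq Cn\Gamma_ns^{-1}\log^2n$, and
$$\Ent_n(M,\rho)\leq\varepsilon+C\Gamma_n\log^2n\ \log^2(D/\varepsilon)\leq C\Gamma_n\log^4n.$$

\paragraph{Step 4: Conclusion.}
The upper bound in \eqref{eq:main} follows from \eqref{eq:excess}, \eqref{eq:omega}, Step 3, Lemma~\ref{lem:minimax} and $D/n\leq\Gamma_n$.

Under \eqref{eq:C}, apply Lemma~\ref{lem:stability} with $B=B(o,D)=M$ and $\sigma=1$. Since $\E\inf_M\hat\Phi_m\leq\Phi^*\leq\E[\Phi(\tilde x_m)]$, both $R_m$ and $U_m$ are at most $2D/\sqrt{\alpha m}$, for every $m$. Together with Steps 2 and 3, this gives the first bound in \eqref{eq:maincat}. For the second one, Lemma~\ref{lem:comparison}, applied directly to $P$ and $d$, gives $\Omega\leq U_m/2+C\Ent_n(M)$, and we use \eqref{eq:excess}.
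\end{myproof}

\begin{myproof}{Lemma~\ref{lem:comparison}}
We may assume that $\diam(T)>0$. Fix $\varepsilon\in(0,\diam(T)]$ for which the integral in the definition of $\Ent_n$ is finite. Let $s_j=2^{-j}\diam(T)$. Let $J$ be the largest integer with $s_{J+1}\geq\varepsilon$, or $J=0$ if $s_1<\varepsilon$. In either case, $s_J\leq4\varepsilon$.

\paragraph{Step 1: A soft maximum along a tree.}
For $0\leq j\leq J$, let $T_j$ be a minimal $s_j$-net of $T$, so that $T_0$ is a single point. Build a rooted tree with levels $T_0,\ldots,T_J$, by attaching each point of $T_{j+1}$ to a point of $T_j$ within distance $s_j$. Discard the vertices with no descendant in $T_J$. The leaves below a vertex of level $j$ are within $2s_j$ of it, so they form a set of diameter at most $4s_j$. For $0\leq j<J$, set
$$a_j=\sqrt{s_jH(s_{j+1})},\qquad A=\sum_{j<J}a_j,\qquad\tau_j=768As_j/a_j.$$
Then $\sum_js_j/\tau_j\leq1/768$ and $\sum_j\tau_jH(s_{j+1})=768A^2$. Comparing $a_j$ with the integral over $[s_{j+2},s_{j+1}]$, we also have
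\begin{equation}\label{eq:A}
A\leq3\int_\varepsilon^{\diam(T)}\sqrt{H(s)/s}\diff s.
\end{equation}

For $v\in\R^{T_J}$, set $\Psi_x(v)=v_x$ at each leaf $x$. At a vertex $x$ of level $j<J$, set
$$\Psi_x(v)=\tau_j\log\sum_{y\text{ child of }x}\exp\big(\Psi_y(v)/\tau_j\big).$$
Let $\Psi$ be the function at the root. It is smooth and
\begin{equation}\label{eq:softmax}
\max_xv_x\leq\Psi(v)\leq\max_xv_x+768A^2.
\end{equation}

\paragraph{Step 2: The second derivative of $\Psi$ controls the third.}
For $u\in\R^{T_J}$, let $\omega_j(u)$ be the largest oscillation of $u$ on the set of leaves below a vertex of level $j$. Define the seminorms $\theta_j(u)=3\sum_{j\leq i<J}\omega_i(u)/\tau_i$, and let $\theta=\theta_0$. Fix $u,v$ and put $F_x(t)=\Psi_x(v+tu)$. We claim that, at a vertex $x$ of level $j$:
\begin{itemize}
\item $F_x'$ is a convex combination of the values of $u$ on the leaves below $x$;
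\item $F_x''\geq0$ and $|F_x'''|\leq\theta_j(u)F_x''$.
\end{itemize}
This is clear at the leaves. Assume it for the children $y$ of $x$. The weights $\pi_y=\exp((F_y-F_x)/\tau_j)$ sum to one, and $\pi_y'=\pi_y\delta_y/\tau_j$, where $\delta_y=F_y'-F_x'$. Differentiating, we find $F_x'=\sum_y\pi_yF_y'$ and
\begin{align*}
F_x''&=\sum_y\pi_yF_y''+\frac1{\tau_j}\sum_y\pi_y\delta_y^2,\\
F_x'''&=\sum_y\pi_yF_y'''+\frac3{\tau_j}\sum_y\pi_y\delta_yF_y''+\frac1{\tau_j^2}\sum_y\pi_y\delta_y^3.
\end{align*}
Since $|\delta_y|\leq\omega_j(u)$, we obtain $|F_x'''|\leq(\theta_{j+1}(u)+3\omega_j(u)/\tau_j)F_x''$. This proves the claim.

If $\theta(u)\leq1$, the function $F$ at the root therefore satisfies $e^{-t}F''(0)\leq F''(t)\leq e^tF''(0)$ for $t\geq0$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\frac1e\nabla^2\Psi(v)[u,u]\leq\Psi(v+u)-\Psi(v)-\nabla\Psi(v)\cdot u\leq(e-2)\nabla^2\Psi(v)[u,u].
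\end{equation}

\paragraph{Step 3: Replacing a block of observations by a single one.}
Let $X_i$ be the restriction of $\bar h-h(Z_i,\cdot)$ to $T_J$. These vectors are i.i.d., bounded and centered. They are $2$-Lipschitz functions on $T_J$, so $\omega_j(X_i)\leq8s_j$ and $\theta(X_i)\leq1/32$.

Since $16m\leq n<32m$, we can split $\{1,\ldots,n\}$ into $m$ blocks of size at most $32$, and $\lambda=n/(2m)$ lies in $[8,16)$. Let $Y$ be the sum of the $X_i$ over one block. Then $\theta(Y)\leq1$ and $\theta(\lambda X_1)\leq1$. Fix $v$ and let $q=\E\,\nabla^2\Psi(v)[X_1,X_1]\geq0$. Cross terms have mean zero, so $\E\,\nabla^2\Psi(v)[Y,Y]\leq32q$. Using \eqref{eq:taylor} twice, together with $e(e-2)<2$,
$$\E\Psi(v+Y)\leq\Psi(v)+32(e-2)q\leq\Psi(v)+\frac{64}eq\leq\E\Psi(v+\lambda X_1).$$
We replace the $m$ block sums, one at a time, by independent copies of $\lambda X_1$, conditioning each time on the other terms. For every $v$, this yields
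\begin{equation}\label{eq:lindeberg}
\E\Psi\Big(v+\sum_{i=1}^nX_i\Big)\leq\E\Psi\Big(v+\lambda\sum_{i=1}^mX_i\Big).
\end{equation}

\paragraph{Step 4: Conclusion.}
Take $v=-n\bar h/2$. The two arguments of $\Psi$ in \eqref{eq:lindeberg} become $n(\bar h/2-h_n)$ and $-nh_m/2$. By \eqref{eq:softmax},
$$\E\max_{T_J}(\bar h/2-h_n)\leq\frac12\E\max_{T_J}(-h_m)+\frac{768A^2}n.$$
The function $\bar h/2-h_n$ is $\frac32$-Lipschitz, so passing from $T_J$ to $T$ costs at most $3s_J/2\leq6\varepsilon$. We conclude with \eqref{eq:A}, by optimizing over $\varepsilon$.
\end{myproof}

\subsection{Local bounds}

We now return to a general loss $\phi$, and $M$ may be unbounded. Fix $x^*\in M^*$ and write $\Delta=\Phi-\Phi(x^*)$ and $\hat\Delta_n=\hat\Phi_n-\hat\Phi_n(x^*)$.

\begin{theorem}\label{thm:local}
Assume \eqref{eq:C} and let $B=B(x^*,r)$. Suppose that $\phi(z,\cdot)$ is $L(z)$-Lipschitz on $B$, where $L(z)\leq L$ for all $z$ and $\E[L(Z)^2]\leq\sigma^2$, for some $L,\sigma>0$. For all $n\geq1$ and $t\geq1$, with probability at least $1-e^{-t}$,
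$$\Delta(x)\leq2\hat\Delta_n(x)+C\bigg(\sigma r\sqrt{\frac t{\alpha n}}+\frac{Lrt}n+L\,\Ent_n(B)\bigg),\qquad\forall x\in B.$$
\end{theorem}

This gives a finite sample counterpart of the asymptotic normality theorem of \cite{brunel}. It needs no differentiable structure and no growth of the individual losses.

\begin{corollary}\label{cor:distance}
Let the assumptions of Theorem~\ref{thm:local} hold on $B(x^*,r_0)$. Suppose that $\Delta(x)\geq\mu\,d(x,x^*)^2$ on this ball, for some $\mu>0$. Suppose also that $N(B(x^*,r),s)\leq(6r/s)^\beta$ for all $0<s\leq2r\leq2r_0$, for some $\beta\geq1$. For $t\geq1$, let
$$r_n=\frac C\mu\bigg(\sigma\sqrt{\frac t{\alpha n}}+\frac{L(\beta+t)}n\bigg).$$
If $r_n\leq r_0$, then, with probability at least $1-e^{-t}$, every minimizer $\hat x_n$ of $\hat\Phi_n$ satisfies $d(\hat x_n,x^*)\leq r_n$ and $\Delta(\hat x_n)\leq\mu r_n^2$.
\end{corollary}

The size of the space only enters the term of order $1/n$. One can take $\beta=p(1+3kr_0)$ in the manifolds of Corollary~\ref{cor:model}. In the space of phylogenetic trees with $K$ leaves \cite{bhv}, one can take $\beta=CK\log K$. See Appendix~\ref{sec:AppModel}.

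\begin{myproof}{Theorem~\ref{thm:local}}
Let $G=\sup_B(\Delta/2-\hat\Delta_n)$. If $n<16$, we simply use $\E[G]\leq3\sigma r/2$. Otherwise, apply Lemma~\ref{lem:comparison} to $h(z,x)=\phi(z,x)-\phi(z,x^*)$ on $(B,Ld)$. By Lemma~\ref{lem:stability},
$$\E\sup_B(-h_m)=\Phi^*-\E\inf_B\hat\Phi_m\leq\frac{2\sigma r}{\sqrt{\alpha m}}.$$
In both cases, $\E[G]\leq C(\sigma r/\sqrt{\alpha n}+L\Ent_n(B))$.

Replacing $Z_i$ by $Z_i'$ changes $G$ by at most $r(L(Z_i)+L(Z_i'))/n$. Hence, the increments of the martingale $\E[G\mid Z_1,\ldots,Z_i]$ are bounded by $2Lr/n$, and their conditional variances are at most $2\sigma^2r^2/n^2$. By Bernstein's inequality for martingales \cite{freedman}, with probability at least $1-e^{-t}$,
$$G\leq\E[G]+2\sigma r\sqrt{t/n}+\frac{4Lrt}{3n}.$$
The result follows, since $\alpha\leq1\leq t$.
\end{myproof}

\begin{myproof}{Corollary~\ref{cor:distance}}
Apply Theorem~\ref{thm:local} with $r=r_n$. By \eqref{eq:poly}, if the constant in the definition of $r_n$ is large enough, then $\Delta\leq2\hat\Delta_n+\mu r_n^2/2$ on $B(x^*,r_n)$, with probability at least $1-e^{-t}$. On this event, $\hat\Delta_n>0$ on the sphere of radius $r_n$. By convexity, $\hat\Delta_n>0$ outside the ball as well. Thus, every minimizer lies in the ball, and $\hat\Delta_n(\hat x_n)\leq0$ gives the bound on $\Delta(\hat x_n)$.
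\end{myproof}

\begin{thebibliography}{99}

\bibitem{acl} A. Ahidar-Coutrix, T. Le Gouic and Q. Paris. Convergence rates for empirical barycenters in metric spaces: curvature, convexity and extendable geodesics. \emph{Probab. Theory Related Fields} 177, 2020.

\bibitem{abch} N. Alon, S. Ben-David, N. Cesa-Bianchi and D. Haussler. Scale-sensitive dimensions, uniform convergence, and learnability. \emph{J. ACM} 44, 1997.

\bibitem{ab} M. Anthony and P. Bartlett. \emph{Neural Network Learning: Theoretical Foundations}. Cambridge University Press, 1999.

\bibitem{asadi} A. Asadi and E. Abbe. Chaining meets chain rule: multilevel entropic regularization and training of neural networks. \emph{J. Mach. Learn. Res.} 21, 2020.

\bibitem{bach} F. Bach. Self-concordant analysis for logistic regression. \emph{Electron. J. Stat.} 4, 2010.

\bibitem{bhv} L. Billera, S. Holmes and K. Vogtmann. Geometry of the space of phylogenetic trees. \emph{Adv. Appl. Math.} 27, 2001.

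\bibitem{bbs} Y. Boukhateb, V.-E. Brunel and A. Stromme. Geometry and barycenters in large $\CAT(\kappa)$ spaces. arXiv:2610.17909, 2026.

\bibitem{be} O. Bousquet and A. Elisseeff. Stability and generalization. \emph{J. Mach. Learn. Res.} 2, 2002.

\bibitem{bh} M. Bridson and A. Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem{brunel} V.-E. Brunel. Geodesically convex $M$-estimation in metric spaces. arXiv:2305.03215, 2023.

\bibitem{bs} V.-E. Brunel and J. Serres. Finite sample bounds for barycenter estimation in geodesic spaces. arXiv:2502.14069, 2025.

\bibitem{bl} T. Burla and R. Livni. All ERMs can fail in stochastic convex optimization: lower bounds in linear dimension. arXiv:2602.08350, 2026.

\bibitem{cly} D. Carmon, R. Livni and A. Yehudayoff. The sample complexity of ERMs in stochastic convex optimization. arXiv:2311.05398, 2023.

\bibitem{chatterjee} S. Chatterjee. A generalization of the Lindeberg principle. \emph{Ann. Probab.} 34, 2006.

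\bibitem{cck} V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2013.

\bibitem{cb} C. Criscitiello and N. Boumal. Curvature and complexity: better lower bounds for geodesically convex optimization. \emph{COLT}, 2023.

\bibitem{escande} P. Escande. On the concentration of the minimizers of empirical risks. \emph{J. Mach. Learn. Res.} 25, 2024.

\bibitem{feldman} V. Feldman. Generalization of ERM in stochastic convex optimization: the dimension strikes back. \emph{NeurIPS}, 2016.

\bibitem{freedman} D. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3, 1975.

\bibitem{haberman} S. Haberman. Concavity and estimation. \emph{Ann. Statist.} 17, 1989.

\bibitem{ivanov} S. Ivanov. On Helly's theorem in geodesic spaces. arXiv:1401.6654, 2014.

\bibitem{lprs} T. Le Gouic, Q. Paris, P. Rigollet and A. Stromme. Fast convergence of empirical barycenters in Alexandrov spaces and the Wasserstein space. \emph{J. Eur. Math. Soc.} 25, 2023.

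\bibitem{niemiro} W. Niemiro. Asymptotics for $M$-estimators defined by convex minimization. \emph{Ann. Statist.} 20, 1992.

\bibitem{ohta} S. Ohta. Convexities of metric spaces. \emph{Geom. Dedicata} 125, 2007.

\bibitem{rw} J. Royset and R. Wets. Variational analysis of constrained $M$-estimators. \emph{Ann. Statist.} 48, 2020.

\bibitem{schotz19} C. Sch\"otz. Convergence rates for the generalized Fr\'echet mean via the quadruple inequality. \emph{Electron. J. Stat.} 13, 2019.

\bibitem{schotz26} C. Sch\"otz. Weighted power Fr\'echet means in metric spaces with curvature bounded above. arXiv:2610.00501, 2026.

\bibitem{ssss09} S. Shalev-Shwartz, O. Shamir, N. Srebro and K. Sridharan. Stochastic convex optimization. \emph{COLT}, 2009.

\bibitem{ssss10} S. Shalev-Shwartz, O. Shamir, N. Srebro and K. Sridharan. Learnability, stability and uniform convergence. \emph{J. Mach. Learn. Res.} 11, 2010.

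\bibitem{talagrand} M. Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}, second edition. Springer, 2021.

\bibitem{wald} A. Wald. Note on the consistency of the maximum likelihood estimate. \emph{Ann. Math. Statist.} 20, 1949.

\end{thebibliography}

\appendix

\section{On the optimism of the empirical minimum}\label{sec:AppOptimism}

\subsection{Proof of Lemma~\ref{lem:minimax}}

We first show that
\begin{equation}\label{eq:dilution}
lR_l\leq4nR_n,\qquad1\leq l\leq n.
\end{equation}
Given $P$, let $P'=qP+(1-q)\delta_0$, where $q=l/(2n)$ and $\delta_0$ is the point mass at the zero function. Excess risks under $P'$ are $q$ times those under $P$. By Markov's inequality, with probability at least $1/2$, a sample of size $n$ from $P'$ contains at most $l$ draws from the component $P$. Such a sample, conditioned on this event, can be simulated from $l$ draws from $P$. Feed it to an estimator with worst-case risk at most $R_n+\eta$. The resulting expected excess risk under $P$ is at most $2(R_n+\eta)/q$. Letting $\eta\to0$ gives \eqref{eq:dilution}.

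Now fix $P$. Let $g(l)=l(\Phi^*-\E\inf_M\hat\Phi_l)$ and $g^*(l)=\max_{1\leq i\leq l}g(i)$. Note that $g(1)\leq D$. For $l<N\leq2l$, draw $f_1,\ldots,f_N$ from $P$, and independent uniform indices $I_1,\ldots,I_l$ in $\{1,\ldots,N\}$. Let $\tilde x$ be the output, on $f_{I_1},\ldots,f_{I_l}$, of an estimator with worst-case risk at most $R_l+\eta$. Given the $f_i$, its input is an i.i.d. sample from their empirical distribution. Hence,
$$\E[\hat\Phi_N(\tilde x)]\leq\E\inf_M\hat\Phi_N+R_l+\eta.$$
Next, condition on the indices, and let $S=\{I_1,\ldots,I_l\}$. For $i\notin S$, the function $f_i$ is independent of $\tilde x$, so $\E[f_i(\tilde x)]\geq\Phi^*$. For the other indices,
$$\E\sum_{i\in S}f_i(\tilde x)\geq\E\inf_M\sum_{i\in S}f_i=|S|\Phi^*-g(|S|).$$
Thus, $N\E[\hat\Phi_N(\tilde x)]\geq N\Phi^*-g^*(l)$. Combining the two bounds and letting $\eta\to0$, we get $g(N)\leq g^*(l)+NR_l$. Therefore, $g^*(2l)\leq g^*(l)+2lR_l$.

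Iterate this for $l=1,2,\ldots,2^{K-1}$, where $K=\lceil\log_2n\rceil$. By \eqref{eq:dilution}, $g(m)\leq g^*(2^K)\leq D+8KnR_n$. It remains to take the supremum over $P$.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:stability}}

The ball $B$ is convex and complete. For $\lambda>0$, the function $F=\hat\Phi_m+\frac\lambda2d(\cdot,x_0)^2$ is bounded, continuous and $\lambda\alpha$-strongly convex on $B$. Strong convexity at midpoints shows that its minimizing sequences are Cauchy. So it has a unique minimizer $\tilde x_m$ in $B$, and
$$F(x)\geq F(\tilde x_m)+\frac{\lambda\alpha}2d(x,\tilde x_m)^2,\qquad\forall x\in B.$$
The point $\tilde x_m$ is a symmetric function of the sample. It is measurable, as a limit of approximate minimizers chosen from a dense sequence.

Let $\tilde x_m'$ be the minimizer obtained after replacing $Z_1$ by an independent copy $Z_1'$. Adding the growth inequalities for the two samples gives
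$$d(\tilde x_m,\tilde x_m')\leq\frac{L(Z_1)+L(Z_1')}{\lambda\alpha m}.$$
By symmetry,
$$\E[\Phi(\tilde x_m)-\hat\Phi_m(\tilde x_m)]=\E[\phi(Z_1,\tilde x_m')-\phi(Z_1,\tilde x_m)]\leq\frac{2\sigma^2}{\lambda\alpha m}.$$
Finally, $\hat\Phi_m(\tilde x_m)\leq\min_BF\leq\inf_B\hat\Phi_m+\lambda r^2/2$. Take $\lambda=2\sigma/(r\sqrt{\alpha m})$.\hfill$\square$

\section{On model spaces}\label{sec:AppModel}

\subsection{Covering numbers}

Consider a manifold as in Corollary~\ref{cor:model}. Let $V(u)$ be the volume of a ball of radius $u$ in dimension $p$ and constant curvature $-k^2$. For $\lambda\geq1$ and $u\geq0$, we have $\sinh(\lambda u)\leq\lambda e^{\lambda u}\sinh u$, hence $V(\lambda u)\leq\lambda^pe^{pk\lambda u}V(u)$. Apply the Bishop--Gromov inequality to a maximal $s$-separated subset of $B(x,r)$. For $s\leq2r$, it gives
$$N(B(x,r),s)\leq\frac{V(2r+s/2)}{V(s/2)}\leq\Big(\frac{6r}s\Big)^pe^{3pkr}\leq\Big(\frac{6r}s\Big)^{p(1+3kr)}.$$

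The space of trees with $K$ leaves is a $\CAT(0)$ union of at most $(2K)^K$ isometrically embedded orthants, each of dimension less than $K$ \cite{bhv}. A ball of radius $r$ meets each orthant in a set of diameter at most $2r$. Hence, $N(B(x,r),s)\leq(2K)^K(6r/s)^K$ for $s\leq2r$.

\subsection{Proof of Corollary~\ref{cor:model}}

The ball $M$ is $\CAT(0)$, and $D=2r$. The upper bound follows from $W_n\leq D$, \eqref{eq:maincat}, \eqref{eq:poly} and the covering estimate above. For the lower bound, by Theorem~\ref{thm:main}, it is enough to show that $\ind(r/2)\geq cp(1+kr)$ in constant curvature.

Define $\vartheta\in(0,\pi/3]$ by $\cos\vartheta=(1+\tanh^2(kr/2))/2$. Then
$$\sin\vartheta\leq\min\Big\{\frac{\sqrt3}2,\frac1{\cosh(kr/2)}\Big\}\leq e^{-c(1+kr)}.$$
A cap of angular radius $\vartheta$ in the unit sphere of $\R^p$ has normalized measure at most $\frac12\sin^{p-1}\vartheta$. To see this, substitute $\sin u=\sin\vartheta\sin u'$ in $\int_0^\vartheta\sin^{p-2}u\diff u$. So a maximal set of unit vectors with pairwise angles at least $\vartheta$ has at least $2\sin^{1-p}\vartheta$ elements. This is at least $2^w$ for some integer $w\geq cp(1+kr)$.

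Choose $2^w$ such vectors $u_S$ in the tangent space at the center of $M$, indexed by the subsets $S$ of $\{1,\ldots,w\}$. Let $x_S$ be the point at distance $r$ from the center in the direction $u_S$. Consider the totally geodesic hyperplane orthogonal to this ray at distance $r/2$ from the center. Let $\Pi_S$ be the closed half-space that it bounds and that contains the center. Then $d(\cdot,\Pi_S)$ is convex and $1$-Lipschitz, and $d(x_S,\Pi_S)=r/2$.

For $S'\neq S$, let $\ell$ be the signed distance from the center to the projection of $x_{S'}$ onto the line with direction $u_S$. If $k>0$, right triangle trigonometry gives
$$\tanh(k\ell)=\tanh(kr)\langle u_S,u_{S'}\rangle\leq\tanh(kr)\cos\vartheta=\tanh(kr/2).$$
If $k=0$, then $\ell=r\langle u_S,u_{S'}\rangle\leq r/2$. In both cases, $x_{S'}\in\Pi_S$. The functions $f_i=\max_{S\not\ni i}d(\cdot,\Pi_S)$, $1\leq i\leq w$, therefore satisfy $f_i(x_S)=0$ for $i\in S$ and $f_i(x_S)=r/2$ for $i\notin S$. They are $(r/2)$-independent.\hfill$\square$

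\end{document}
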